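# Prime orbit theorems with error terms for all expanding Thurston maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zheng proved a prime orbit theorem for sufficiently high iterates of an expanding Thurston map. We prove it for the map itself, with a relative error $O(T^{-\delta})$, for every eventually positive Hölder potential not cohomologous to a constant. For rational maps and $C^1$ potentials we obtain an exponential error term, previously known for all such potentials only for high iterates of Lattès maps. Lipschitz examples show that the first error term cannot be improved in general, and that $C^1$ cannot be weakened to Lipschitz in the second.

## 1. Introduction

Let $f\colon S^2\to S^2$ be an expanding Thurston map with a visual metric $d$ [BM]. The rational examples are the postcritically finite rational maps without periodic critical points. For these, $d$ and the chordal metric define the same class of Hölder functions.

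Let $\phi\colon S^2\to\mathbb R$ be Hölder and *eventually positive*, meaning that $S_n\phi=\sum_{j<n}\phi\circ f^j>0$ for all large $n$. Let $s_0>0$ be the unique zero of the decreasing pressure function $t\mapsto P(f,-t\phi)$. A primitive periodic orbit $\mathfrak o$ has length $\ell(\mathfrak o)=\sum_{x\in\mathfrak o}\phi(x)$. Put
$$\pi_{f,\phi}(T)=\#\{\mathfrak o:\ell(\mathfrak o)\le T\},\qquad \operatorname{Li}(y)=\int_2^y\frac{dt}{\log t}.$$
We say that $\phi$ is *cohomologous to a constant* if $\phi=c+g\circ f-g$ with $g$ continuous. In that case all lengths lie in $c\mathbb N$, so $\pi_{f,\phi}(T)$ is not asymptotic to $\operatorname{Li}(e^{s_0T})$.

### Previous results

Suppose $\phi$ is not cohomologous to a constant. The best results known to me concern the pair $(f^n,S_n\phi)$ for $n\ge N_f$, where the threshold $N_f$ guarantees a suitable invariant Jordan curve.

* Li and Zheng [LZ1, Theorem C] proved $\pi_{f^n,S_n\phi}(T)\sim\operatorname{Li}(e^{s_0T})$, without an error term.
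* In [LZ2] they obtained the error $O(e^{(s_0-\delta)T})$ under a *strong non-integrability condition*, shown to be generic in [LZ3]. Under the same restrictions, Li and Shi [LS] counted orbits in shrinking intervals.
* For Lattès maps, [LZ2, Theorem A] gives this error for all $C^1$ potentials. The authors remark that they do not expect this implication to hold in general.

### New results

**Theorem A.** *Let $f$ be any expanding Thurston map. Let $\phi$ be Hölder, eventually positive and not cohomologous to a constant. Then there is $\delta>0$ such that*
$$\pi_{f,\phi}(T)=\operatorname{Li}(e^{s_0T})\bigl(1+O(T^{-\delta})\bigr).$$

**Theorem B.** *In the setting of Theorem A, suppose that either*

1. *$f$ is rational and $\phi$ is $C^1$, or*
2. *$\phi$ is $\alpha$-Hölder for $d$ and satisfies the $\alpha$-strong non-integrability condition.*

*Then $\pi_{f,\phi}(T)=\operatorname{Li}(e^{s_0T})+O(e^{(s_0-\delta)T})$ for some $\delta>0$.*

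Both cases follow from one condition, (NI), stated in Section 5. Call a metric *admissible* if it is a visual metric, or if $f$ is rational and it is the chordal metric.

**Theorem C.** *Let $f$ be any expanding Thurston map, $\varrho$ an admissible metric and $\delta>0$. There is a positive $\varrho$-Lipschitz function $\phi$, not cohomologous to a constant, such that*
$$\limsup_{T\to\infty}\;T^{\delta}\left|\frac{\pi_{f,\phi}(T)}{\operatorname{Li}(e^{s_0T})}-1\right|=\infty.$$

Theorem A removes the iterate from the main theorem of [LZ1] and adds an error term, with no new hypothesis. Theorem B removes the iterate from [LZ2] and extends the Lattès theorem to all rational expanding Thurston maps. By Theorem C, no exponent in Theorem A works for all potentials, and Theorem B(1) fails for Lipschitz potentials.

### Methods and credit

Section 3 compares periodic points of $f$ with its transfer operator, using no Markov partition for $f$. This is a one-scale version of Ruelle's comparison [R2].

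The cancellation estimates follow ideas of Dolgopyat [D1, D2]. Section 4 adapts his rapid mixing argument; see [Zh] for interval maps. In Section 5, regularity is measured by diameters of cylinders, as in Stoyanov [St], and transversal branches are used in the spirit of Tsujii [Ts]. A modified diameter handles the critical points, and a variance identity replaces Dolgopyat's cones.

The passage to counting follows Pollicott and Sharp [PS1, PS2], who obtained exponential and polynomial error terms for hyperbolic flows. Theorem C is inspired by Ruelle's slowly mixing flows with locally constant roof functions [R1].

## 2. Preliminaries

The positive constants $C,c$ may change from line to line. They depend only on the fixed data, never on $n,m,k,b$, tiles or test functions. Write $D=\deg f$ and $\operatorname{osc}_Xv=\sup_{x,y\in X}|v(x)-v(y)|$. Let $\alpha$ be a Hölder exponent of $\phi$ for $d$, let $|\cdot|_\alpha$ be the Hölder seminorm, and put $\|v\|_\alpha=\|v\|_\infty+|v|_\alpha$.

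### Tiles and branches

By [BM, Theorem 15.1] there are $N\ge1$ and a Jordan curve $\mathcal C$ containing the postcritical set such that $f^N(\mathcal C)\subset\mathcal C$. Put $F=f^N$ and $\Phi=S_N\phi$.

We recall some facts from [BM, Chapter 5]. For every $n\ge0$, the *$n$-tiles* are the closures of the $2D^n$ components of $S^2\setminus f^{-n}\mathcal C$. The map $f^n$ sends each $n$-tile homeomorphically onto one of the two $0$-tiles, which determines its *colour*. We call the inverse homeomorphism $h$ a *branch of order $n$*, and set
$$\tau_h=S_n\phi\circ h.$$
A branch *on $X$* is one whose domain contains $X$. If $x$ lies in a given $0$-tile, each $y\in f^{-n}(x)$ equals $h(x)$ for exactly $\deg_{f^n}(y)$ branches on that tile.

A $kN$-tile is called a *cylinder of level $k$*, and a branch of order $kN$ is called a *$k$-branch*. The cell decomposition of each level refines that of the preceding level. A $k$-branch maps cylinders to cylinders and raises their level by $k$. Replacing $N$ by a multiple, we assume that the interior of each $0$-tile contains level-one cylinders of both colours.

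Let $\Lambda>1$ be the expansion factor of $d$. We use the following facts.

* **(V1)** An $n$-tile has diameter $\asymp\Lambda^{-n}$ and contains a ball of radius $c\Lambda^{-n}$. Disjoint $n$-cells (tiles, edges or vertices) are at distance at least $c\Lambda^{-n}$ [BM, Proposition 8.4, Lemma 8.11].
* **(V2)** Any two points $x,y$ lie in a continuum of diameter at most $Cd(x,y)$ [BM, Proposition 18.5].
* **(V3)** The map $f$ is Lipschitz, and branches of order $n$ are $C\Lambda^{-n}$-Lipschitz [Li, Lemmas 3.12, 3.13].

Summing a geometric series gives $|\tau_h|_\alpha\le C$ for all branches $h$.

### Transfer operators

Let $\varphi$ be a real $\alpha$-Hölder function with $P(f,\varphi)=0$. The following facts are from [Li]; see Theorems 1.1, 5.16, 6.8 and Proposition 7.1 there. The functions
$$x\mapsto\sum_{f^ny=x}\deg_{f^n}(y)e^{S_n\varphi(y)}$$
converge uniformly to a positive $\alpha$-Hölder function $u$. The operator
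$$Lv(x)=\frac1{u(x)}\sum_{fy=x}\deg_f(y)e^{\varphi(y)}u(y)v(y)$$
satisfies $L1=1$ and $L^*\mu=\mu$, where $\mu$ is the unique equilibrium state. For continuous $v$, $L^nv\to\int v\,d\mu$ uniformly. The set $E=\bigcup_{n\ge0}f^{-n}\mathcal C$ is $\mu$-null.

For a branch $h$ of order $n$, put $p_h=e^{S_n\varphi\circ h}(u\circ h)/u$. On each $0$-tile,
$$\sum_hp_h=1,\qquad p_h\ge e^{-Cn},\qquad|\log p_h|_\alpha\le C.\tag{1}$$
If $X$ is the image of $h$, then $\mu(X)=\int_{f^nX}p_h\,d\mu$. Both $0$-tiles have positive measure, since each contains tiles of both colours. Hence
$$\mu(X)\asymp p_h\asymp e^{S_n\varphi(x)}\qquad(x\in X).\tag{2}$$
In particular $\mu$ has full support. Also $\mu(Y)\ge c\mu(X)$ for cylinders $Y\subset X$ of consecutive levels.

From now on $\varphi=-s_0\phi$. We always write
$$z=a+ib,\qquad B=2+|b|,\qquad L_zv=L(e^{-z\phi}v).$$
Thus $L_z^nv=\sum_hp_he^{-z\tau_h}\,v\circ h$ on each $0$-tile. For some $C_1\ge1$,
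$$\|L_{ib}^nv\|_\infty\le\|v\|_\infty,\qquad|L_{ib}^nv|_\alpha\le C_1B\|v\|_\infty+C_1\Lambda^{-\alpha n}|v|_\alpha.\tag{3}$$
Within one $0$-tile this follows from (1) and (V3). For points in different $0$-tiles, pass through a point of $\mathcal C$ given by (V2).

The unit ball of $C^\alpha$ is compact in $C^0$, so the convergence of $L^nv$ is uniform on it. By (3), for large $n$ the operator $L^{2n}$ therefore halves the Hölder norm of functions of mean zero. This gives a spectral gap:
$$\Bigl\|L^nv-\int v\,d\mu\Bigr\|_\alpha\le Ce^{-cn}\|v\|_\alpha.\tag{4}$$

## 3. Periodic points of $f$

Define
$$Z_n(z)=\sum_{f^nx=x}e^{-(s_0+z)S_n\phi(x)}.$$
Choose $n_0$ so that all branches of order $n\ge n_0$ are strict contractions. For such $n$, each $n$-tile contains at most one fixed point of $f^n$. It follows that every iterate has finitely many fixed points. Eventual positivity gives $S_n\phi\ge cn-C$. Hence (2) yields
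$$|Z_n(z)|\le Ce^{Cn|a|}\quad(|a|\le3),\qquad|Z_n(z)|\le Ce^{-can}\quad(0\le a\le3).\tag{5}$$

Let $m$ be a positive multiple of $N$. For each $m$-tile $Y$, choose $x_Y\in\operatorname{int}Y$ and put
$$\chi_Y=\min\{1,\Lambda^{2m}d(\cdot,S^2\setminus Y)\}.$$
Then $\sum_Y\chi_Y\le1$ and $\sum_Y\|\chi_Y\|_\alpha\le CK^m$, where $K=D\Lambda^2$. Fix $R\ge\max\{2,n_0\}$ with $K\le\Lambda^R$.

**Lemma 1.** *There is $\gamma<1$ such that, for all integers $n\ge Rm$ and all $|a|\le1$,*
$$\Bigl|Z_n(z)-\sum_YL_z^n\chi_Y(x_Y)\Bigr|\le CBe^{Cn|a|}\gamma^m.$$

*Proof.* Call an $n$-tile *good* if some $\chi_Y$ equals $1$ on all of it, and *bad* otherwise. We first show that
$$\sum_{X\text{ bad}}\mu(X)\le C\gamma^m.\tag{6}$$

By (V1) and (V2), bad tiles lie within distance $C\Lambda^{-2m}$ of $f^{-m}\mathcal C$. Let $l=2m-l_0$, where $l_0$ is a large fixed multiple of $N$. We may assume $l\ge m$, since otherwise (6) is trivial. The set $f^{-m}\mathcal C$ is a union of $l$-edges. So by (V1), the bad tiles are covered by the $l$-tiles that meet $f^{-m}\mathcal C$.

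Every cylinder contains in its interior a cylinder of the next level, carrying a definite fraction of its measure. Thus, for $jN\ge m$, the total measure of the level-$j$ cylinders meeting $f^{-m}\mathcal C$ drops by a fixed factor whenever $j$ increases by one. This proves (6). We may take $\gamma\ge\Lambda^{-\alpha}$.

For an $n$-tile $X$ with branch $h$, put $q_X=p_he^{-z\tau_h}$. By (1) and (2),
$$\|q_X\|_\infty\le Ce^{Cn|a|}\mu(X),\qquad|q_X|_\alpha\le CBe^{Cn|a|}\mu(X).$$
Moreover,
$$\sum_YL_z^n\chi_Y(x_Y)=\sum_X\ \sum_{Y\subset f^nX}\chi_Y(hx_Y)\,q_X(x_Y).$$

Suppose $X$ is bad. Comparing each $hx_Y$ with one chosen point of $X$ gives
$$\sum_{Y\subset f^nX}\chi_Y(hx_Y)\le1+CK^m\Lambda^{-n}\le C.$$
By (6), bad tiles contribute $O(e^{Cn|a|}\gamma^m)$ to the double sum. The fixed points of $f^n$ lying in bad tiles contribute the same order to $Z_n(z)$.

Suppose $X$ is good, with $\chi_Y=1$ on $X$. Then $X\subset\operatorname{int}Y$, and all other cutoffs vanish on $X$. If $Y\not\subset f^nX$, then $X\cap f^nX=\emptyset$, so $X$ contributes to neither sum. If $Y\subset f^nX$, then $h$ contracts $Y$ into itself, so $X$ contains exactly one fixed point $x$ of $f^n$. Since $f^nx=x\notin\mathcal C$, this point lies in no other $n$-tile. The two contributions are $q_X(x)$ and $q_X(x_Y)$, and they differ by at most $CBe^{Cn|a|}\Lambda^{-\alpha m}\mu(X)$. Summing over $X$ finishes the proof. ∎

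**Lemma 2.** *There are $r\in(0,1)$ and a holomorphic function $\lambda$ on $\{|z|<r\}$, with $\lambda(0)=1$ and $\lambda'(0)<0$, such that $Z_n(z)=\lambda(z)^n+O(e^{-cn})$ uniformly on this disc.*

*Proof.* By (4) and analytic perturbation theory for a simple eigenvalue, there is $\rho<1$ such that, for small $z$,
$$L_z^nv=\lambda(z)^n\nu_z(v)u_z+O(\rho^n\|v\|_\alpha).$$
Here $\nu_z$ is a linear functional, $\nu_z(u_z)=1$, $|u_z|\ge\frac12$ and $\|u_z\|_\alpha\le2$. Also $\lambda(0)=1$ and $\lambda'(0)=-\int\phi\,d\mu<0$.

Take $v=u_z-\sum_Yu_z(x_Y)\chi_Y$. Then
$$\sum_YL_z^n\chi_Y(x_Y)=\lambda^n-\lambda^n\nu_z(v)+O(\rho^nK^m),$$
$$|\lambda^n\nu_z(v)|\le2\|L_z^nv\|_\infty+C\rho^nK^m.$$
We have $|v|\le C$ everywhere and $|v|\le C\Lambda^{-\alpha m}$ on good tiles. So (6) gives $\|L_z^nv\|_\infty\le Ce^{Cn|a|}\gamma^m$. By Lemma 1,
$$|Z_n(z)-\lambda(z)^n|\le Ce^{Cn|a|}\gamma^m+C\rho^nK^m.$$
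Fix $0<\varepsilon\le1/R$ with $\rho K^\varepsilon<1$. For large $n$, let $m$ be the largest multiple of $N$ not exceeding $\varepsilon n$. Then take $r$ small. ∎

## 4. Cancellation for every Hölder potential

In Sections 4–6, $\phi$ is as in Theorem A. The implication (ii)⇒(iii) of [LZ1, Theorem F] gives the following.

> **(F)** There are a $0$-tile $X^0$, points $x_*,y_*\in X^0$, and $k$-branches $h_k,h_k'$ on $X^0$ with $F\circ h_{k+1}=h_k$ and $F\circ h'_{k+1}=h_k'$, such that $\Delta_k=\tau_{h_k}-\tau_{h_k'}$ satisfies $\lim_k(\Delta_k(x_*)-\Delta_k(y_*))\ne0$.

We also use two elementary facts. For a branch $h$ of order $n$, write $v_h=e^{-ib\tau_h}\,v\circ h$. Since $\sum_hp_h=1$,
$$L^n(|v|^2)-|L_{ib}^nv|^2=\frac12\sum_{h,h'}p_hp_{h'}|v_h-v_{h'}|^2.\tag{7}$$
Next, let $h,h'$ be branches of order $n$ on $X$, and put $\Delta=\tau_h-\tau_{h'}$. If $x_1,x_2\in X$ and $\vartheta=|b|\,|\Delta(x_1)-\Delta(x_2)|\le1$, then
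$$\frac\vartheta2|v(hx_1)|\le\sum_{j=1}^2|v_h-v_{h'}|(x_j)+\operatorname{osc}_X(v\circ h)+\operatorname{osc}_X(v\circ h').\tag{8}$$
To see this, subtract the values of $e^{-ib\Delta}v\circ h-v\circ h'$ at $x_1$ and $x_2$, and use $|1-e^{i\vartheta}|\ge\vartheta/2$.

**Proposition 3.** *For every $b_0>0$ there are $A,C$ such that*
$$\|L_{ib}^nv\|_\infty\le C\exp(-nB^{-A})\|v\|_\alpha\qquad(|b|\ge b_0).$$

*Proof.* Use the norm $\|v\|_{(b)}=\max\{\|v\|_\infty,|v|_\alpha/(4C_1B)\}$, and suppose $\|v\|_{(b)}\le1$. By (3), for all $n$ beyond a fixed threshold,
$$|L_{ib}^nv|_\alpha\le2C_1B.\tag{9}$$

By (F), $\operatorname{osc}_{X^0}\Delta_k\ge\varepsilon_0>0$ for large $k$. Put $\vartheta=\min\{1,b_0\varepsilon_0\}$. Choose a large $n=kN=O(\log B)$, independent of $v$, such that $\operatorname{osc}_{X^0}(v\circ h)\le\vartheta/16$ for all $k$-branches $h$ on $X^0$. Since $X^0$ is connected, there are $x_1,x_2\in X^0$ with $|b|\,|\Delta_k(x_1)-\Delta_k(x_2)|=\vartheta$.

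Apply (8) to $h=h_k$ and $h'=h_k'$. Either $|v(hx_1)|\le\frac12$, or $|v_h-v_{h'}|(x_j)\ge\vartheta/16$ for some $j$. In the first case $|L_{ib}^nv(x_1)|\le1-p_h(x_1)/2$. In the second case we use (7). All weights are at least $e^{-Cn}$, so in both cases $|L_{ib}^nv(x)|\le1-2B^{-A_1}$ at some point $x$, for a constant $A_1$.

By (9), $|L_{ib}^nv|\le1-B^{-A_1}$ on an $l$-tile $Y\ni x$, where $l=O(\log B)$ is independent of $v$. Since $f^{l+N}(Y)=S^2$, every point has a preimage in $Y$ of weight at least $e^{-C(l+N)}$. Hence
$$\|L_{ib}^{n+l+N}v\|_\infty\le1-B^{-A_2}$$
for a constant $A_2\ge1$. Together with (9), this shows that $L_{ib}^{n+l+N}$ has norm at most $1-B^{-A_2}$ for $\|\cdot\|_{(b)}$. Now iterate, using $n+l+N=O(\log B)$ and the first inequality in (3). ∎

## 5. Uniform cancellation

In this section, diameters and balls refer to an admissible metric $\varrho$. Consider the following condition.

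> **(NI)** For some $\beta\in(0,1]$, $\phi$ is $\beta$-Hölder for $\varrho$, and there are $\varepsilon>0$ and a nonempty open set $U$ with the following property. For every ball $B_\varrho(x,t)\subset U$, there are arbitrarily large $n$ and continuous right inverses $h,h'\colon U\to S^2$ of $f^n$ such that
> $$\operatorname{osc}_{B_\varrho(x,t)}(S_n\phi\circ h-S_n\phi\circ h')\ge\varepsilon t^\beta.$$

The $\alpha$-strong non-integrability condition of [LZ2] implies (NI) with $\varrho=d$ and $\beta=\alpha$. Indeed, it provides a tile $Y$, for some Jordan curve through the postcritical set, with the following property. Every tile $X\subset Y$ of higher level contains points $x_1,x_2$ with $d(x_1,x_2)\ge\varepsilon\operatorname{diam}X$ such that, for all large $n$ and suitable inverse branches $h,h'$ on $Y$, the values of $S_n\phi\circ h-S_n\phi\circ h'$ at these points differ by at least $\varepsilon d(x_1,x_2)^\alpha$. Take $U=\operatorname{int}Y$, and note that a ball of radius $t$ in $U$ contains such a tile of diameter at least $ct$.

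### 5.1. Geometry

**Lemma 4.** *There is $\theta<1$ with the following properties.*

1. *If $Y\subset X$ are cylinders whose levels differ by $j$, then*
$$C^{-j}\operatorname{diam}X\le\operatorname{diam}Y\le C\theta^j\operatorname{diam}X.$$
2. *Every cylinder $X$ contains a ball of radius $c\operatorname{diam}X$.*
3. *Let $U$ be a nonempty open set. On every cylinder $X$ of sufficiently high level there is a branch $g$, of order divisible by $N$, such that $gX\subset U$ and*
$$\operatorname{diam}hX\le C_U\theta^k\operatorname{diam}gX$$
*for all $k\ge0$ and all $k$-branches $h$ on $X$.*

*Proof.* For a visual metric, all three statements follow from (V1). For part 3, use the fact that $U$ contains cylinders of both colours of some fixed level.

Now let $f$ be rational and $\varrho$ chordal. The identity $(S^2,d)\to(S^2,\varrho)$ is quasisymmetric [BM, Lemma 18.10], say with distortion function $\eta$. This gives part 2. For $Y\subset X$ and $t=\operatorname{diam}_dY/\operatorname{diam}_dX$, it also gives [He, Proposition 10.8]
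$$\frac1{2\eta(1/t)}\le\frac{\operatorname{diam}Y}{\operatorname{diam}X}\le\eta(2t).$$
Thus descending one level shrinks the diameter by at most a bounded factor, and descending a fixed large number of levels at least halves it. This proves part 1.

For part 3, we first note that every continuum $Z\subset\mathbb C$ and integer $q\ge1$ satisfy
$$\tfrac18M^{q-1}\operatorname{diam}Z\le\operatorname{diam}\{t^q:t\in Z\}\le qM^{q-1}\operatorname{diam}Z,\qquad M=\max_Z|t|,\tag{10}$$
with Euclidean diameters. The upper bound is clear. For the lower bound, take $t_0\in Z$ with $|t_0|=M$. By connectedness there is $t\in Z$ with $|t-t_0|=\operatorname{diam}Z/(4q)\le M/(2q)$. Then $|t^q-t_0^q|\ge\frac q2M^{q-1}|t-t_0|$.

Fix $p\in S^2$. No critical point is periodic, so the local degrees of the iterates are uniformly bounded. Let $q_*$ be the largest value of $\deg_{F^k}(y)$ over all $k\ge0$ and $y\in F^{-k}(p)$. Taking further preimages cannot decrease this degree, and backward orbits are dense. So $q_*$ is attained by a pair $(k_*,y)$ with $y\in U$.

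Choose a small round disc $V$ centred at $p$, containing no postcritical point except possibly $p$, and lying in a $0$-flower. (An $n$-flower is the open star of an $n$-vertex.) Let $\xi\colon V\to\mathbb D$ be a Möbius isomorphism with $\xi(p)=0$. Each component $W$ of $F^{-k}V$ lies in a $kN$-flower [BM, Lemma 5.29], so $\operatorname{diam}W\le C\theta^k$ by part 1. Also, there is a conformal isomorphism $\psi_W\colon\mathbb D\to W$ with
$$\xi\circ F^k\circ\psi_W(t)=t^q,\qquad q=q(W)\le q_*.$$
By Cauchy's estimate, $\psi_W$ is $C\theta^k$-Lipschitz on $\{|t|\le2^{-1/q_*}\}$. For the component $W_*$ of $F^{-k_*}V$ containing $y$, the map $\psi_{W_*}$ is bi-Lipschitz on this set. Choose an open neighbourhood $V_p\subset\{|\xi|<\frac12\}$ of $p$ whose preimage in $W_*$ lies in $U$.

Let $X\subset V_p$ be a cylinder, and put $M_X=\max_X|\xi|<1$. For a $k$-branch $h$ on $X$, the continuum $hX$ lies in one component $W$. Applying (10) to $\psi_W^{-1}(hX)$ gives
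$$\operatorname{diam}hX\le C\theta^kM_X^{1/q-1}\operatorname{diam}\xi X\le C\theta^kM_X^{1/q_*-1}\operatorname{diam}\xi X.$$
Some $k_*$-branch $g$ maps $X$ into $W_*$, hence into $U$. For this branch, (10) gives
$$\operatorname{diam}gX\ge cM_X^{1/q_*-1}\operatorname{diam}\xi X.$$
Finally, finitely many sets $V_p$ cover the sphere, and every cylinder of high level lies in one of them. ∎

**Lemma 5.** *If $f$ is rational and $\phi$ is $C^1$, then (NI) holds for the chordal metric with $\beta=1$.*

*Proof.* In (F) we have $\Delta_k=\sum_{j=1}^k(\Phi\circ h_j-\Phi\circ h_j')$. The functions $\Delta_k-\Delta_k(y_*)$ converge uniformly on $X^0$ to a nonconstant continuous function.

The maps $h_j,h_j'$ are holomorphic on $\operatorname{int}X^0$, and their images have diameter $O(\theta^j)$. So their spherical derivatives are $O(\theta^j)$ locally uniformly. Hence $\nabla\Delta_k$ converges locally uniformly to a continuous vector field. This field is not identically zero, because $\operatorname{int}X^0$ is connected and dense in $X^0$.

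Therefore, in a chart on some small disc $U$, a fixed directional derivative of $\Delta_k$ is at least $c$ for all large $k$. This gives (NI). ∎

### 5.2. A modified diameter

Assume (NI) for the rest of this section. Inverse branches can expand the chordal metric near postcritical points. To compensate, define for each cylinder $X$
$$w(X)=\sup\bigl\{(\theta^{-k}\operatorname{diam}hX)^\beta:\ k\ge0,\ h\text{ a }k\text{-branch on }X\bigr\}.$$
For high levels this is finite by Lemma 4(3). It is then finite for all levels, since a cylinder is a connected finite union of cylinders of high level. Put $\omega=\theta^\beta$.

**Lemma 6.** *Let $X$ be a cylinder and $h$ a $k$-branch on $X$.*

* **(W1)** *If $Y\subset X$ is a cylinder $j$ levels deeper, then $C^{-j}w(X)\le w(Y)\le C\omega^jw(X)$.*
* **(W2)** *$w(hX)\le\omega^kw(X)$.*
* **(W3)** *$\operatorname{osc}_X\tau_h+\operatorname{osc}_X\log p_h\le Cw(X)$.*
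* **(W4)** *There are constants $\varepsilon_1,c,k_0>0$ such that, if $X$ has sufficiently high level and $k\ge k_0$, the $k$-branches $h'$ on $X$ with*
$$\operatorname{osc}_X(\tau_h-\tau_{h'})\ge\varepsilon_1w(X)$$
*satisfy $\sum_{h'}p_{h'}\ge c$ on $X$.*

We call the pairs $(h,h')$ in (W4) *transversal on $X$*.

*Proof.* Lemma 4(1), applied to $hY\subset hX$ for all $h$, gives (W1). The definition of $w$ gives (W2).

Since $f$ is $\varrho$-Lipschitz, $\operatorname{osc}_X\Phi\le Cw(X)$. Summing with (W2) gives $\operatorname{osc}_X\tau_h\le Cw(X)$. Since $u=\lim_k\sum_he^{-s_0\tau_h}$, it follows that $\operatorname{osc}_X\log u\le Cw(X)$. Applying this to $X$ and $hX$ proves (W3).

For (W4), take $g$ from Lemma 4(3). The cylinder $gX\subset U$ contains a ball of radius at least $cw(X)^{1/\beta}$. The right inverses given by (NI) for this ball agree with branches on $gX$, since its interior is connected and avoids $\mathcal C$. Composing them with $g$ gives branches $h_1,h_2$ on $X$, of arbitrarily large common order $n$, with $\operatorname{osc}_X(\tau_{h_1}-\tau_{h_2})\ge cw(X)$.

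Replacing $h_i$ by $f^j\circ h_i$ with $j<N$ changes this oscillation by $O(\Lambda^{-\alpha n})$. So we may assume that $N$ divides $n$ and that
$$\operatorname{osc}_X(\tau_{h_1}-\tau_{h_2})\ge6\varepsilon_1w(X),$$
with $\varepsilon_1$ independent of $X$.

For a $k$-branch $h$ with $k\ge k_0$, let $\hat h=F^{k-k_0}\circ h$. By (W2) and (W3), for a large fixed $k_0$,
$$\operatorname{osc}_X(\tau_h-\tau_{\hat h})\le C\omega^{k_0}w(X)\le\varepsilon_1w(X).$$
Thus $\operatorname{osc}_X(\tau_{\hat h_1}-\tau_{\hat h_2})\ge4\epsilon_1w(X)$. Given $h$, there is therefore $i$ with $\operatorname{osc}_X(\tau_h-\tau_{\hat h_i})\ge2\varepsilon_1w(X)$. Every $k$-branch $h'$ with $\hat h'=\hat h_i$ is then transversal to $h$. The weights of these branches sum to $p_{\hat h_i}\ge e^{-Ck_0N}$. ∎

### 5.3. The operator estimate

**Proposition 7.** *Under (NI), $\|L_{ib}^nv\|_\infty\le CBe^{-cn}\|v\|_\alpha$ for all $n$ and all sufficiently large $|b|$.*

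*Proof.* We remove the null set $E$, which is completely invariant under $F$. Distinct cylinders of equal level are then disjoint, and oscillations of continuous functions on cylinders are unchanged. Write $\mathcal M=L_{ib}^N$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Both $L$ and $\mathcal M$ have norm at most one on $L^2(\mu)$.

Fix a small $c_0\le1$. Let $\mathcal P$ be the finite partition into maximal cylinders $X$ with $|b|w(X)\le c_0$. By (W3), we can choose $c_0$ so that $|b|\operatorname{osc}_X(\tau_h-\tau_{h'})\le1$ for all $X\in\mathcal P$ and all $k$-branches $h,h'$. By (W1), for large $|b|$ every $X\in\mathcal P$ has high level and satisfies $|b|w(X)\ge c$.

For $x\in X\in\mathcal P$, put
$$\mathcal Vv(x)=\sup\left\{\frac{\operatorname{osc}_Yv}{|b|w(Y)}:\ Y\subset X\text{ a cylinder}\right\}.$$
Suppose for now that $\mathcal Vv$ is finite. If $h$ is a $k$-branch on $X\in\mathcal P$, then by (W2) $hX$ lies in one element of $\mathcal P$. Let $V_h$ be the value of $\mathcal Vv$ there. For cylinders $Y\subset X$,
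$$\operatorname{osc}_Y(v\circ h)\le\omega^k|b|w(Y)V_h,\qquad\text{and in particular}\quad\operatorname{osc}_X(v\circ h)\le\omega^kV_h.\tag{11}$$

*Step 1: regularity.* By (1), (W3) and (11), for $x\in X$ and $Y\subset X$,
$$\operatorname{osc}_Y(p_hv_h)\le C|b|w(Y)\,p_h(x)\bigl(|v(hx)|+\omega^kV_h\bigr).$$
Summing over $h$ gives $\mathcal V(\mathcal M^kv)\le CL^{kN}(|v|+\omega^k\mathcal Vv)$. Hence
$$\|\mathcal V(\mathcal M^kv)\|^2\le C_2\bigl(\|v\|^2+\omega^{2k}\|\mathcal Vv\|^2\bigr).\tag{12}$$

*Step 2: cancellation.* Let $k\ge k_0$, let $(h,h')$ be transversal on $X\in\mathcal P$, and put $\Delta=\tau_h-\tau_{h'}$. Choose cylinders $Y_1,Y_2\subset X$, a fixed large number of levels deeper, whose closures contain a maximum and a minimum point of $\Delta$ on the closure of $X$. By (W1), (W3) and (2),
$$\mu(Y_j)\ge c\mu(X),\qquad c\le|b|\,|\Delta(x_1)-\Delta(x_2)|\le1\quad(x_1\in Y_1,\ x_2\in Y_2).$$
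Apply (8) and (11), square, and average over $Y_1\times Y_2$. This gives
$$\mu(X)\sup_X|v\circ h|^2\le C\int_X|v_h-v_{h'}|^2\,d\mu+C\omega^{2k}\mu(X)(V_h^2+V_{h'}^2).$$
Fix $x_0\in X$, multiply by $p_h(x_0)p_{h'}(x_0)$, and sum over the transversal pairs. Use (W4) on the left, and extend the sum to all pairs on the right. Since $p_h\asymp p_h(x_0)$ on $X$, identity (7) yields
$$\int_XL^{kN}(|v|^2)\,d\mu\le C\int_X\bigl(L^{kN}(|v|^2)-|\mathcal M^kv|^2\bigr)d\mu+C\omega^{2k}\int_XL^{kN}\bigl((\mathcal Vv)^2\bigr)d\mu.$$
Sum over $X$ and use $L^*\mu=\mu$. After enlarging $C_2$, we obtain
$$\|\mathcal M^kv\|^2\le(1-2c_2)\|v\|^2+C_2\omega^{2k}\|\mathcal Vv\|^2,\tag{13}$$
where $c_2\in(0,\frac12)$ and $C_2$ are independent of both $k\ge k_0$ and $b$.

*Step 3: iteration.* Put $\mathcal Q(v)=\|v\|^2+(c_2/C_2)\|\mathcal Vv\|^2$. By (12) and (13), for one large fixed $k$,
$$\mathcal Q(\mathcal M^kv)\le(1-c_2)\|v\|^2+(C_2+c_2)\omega^{2k}\|\mathcal Vv\|^2\le(1-c_2)\mathcal Q(v).$$
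Therefore $\|\mathcal M^kv\|\le Ce^{-ck}(\|v\|+\|\mathcal Vv\|)$ for all $k$.

Now let $v$ be any function with $\|v\|_\alpha\le1$. Approximate it uniformly, within $C\Lambda^{-\alpha Nj}$, by a function $v_j$ that is constant on level-$j$ cylinders and satisfies $|v_j|\le1$. By (W1), $\mathcal Vv_j\le C^{j+1}$. So
$$\|\mathcal M^kv\|\le C^{j+1}e^{-ck}+C\Lambda^{-\alpha Nj}.$$
Taking $j=\lfloor\varepsilon k\rfloor$ with $\varepsilon$ small gives $\|\mathcal M^kv\|\le Ce^{-ck}$. Finally, (4) and (3) give
$$|\mathcal M^{2k}v|\le L^{kN}|\mathcal M^kv|\le\|\mathcal M^kv\|+Ce^{-ck}\|\mathcal M^kv\|_\alpha\le CBe^{-ck}.$$
The first inequality in (3) extends this to all $n$. ∎

## 6. Proofs of Theorems A and B

Shrink $r$ in Lemma 2 so that $1-\lambda$ vanishes only at $0$, and put $b_0=r/4$. By Proposition 3,
$$\|L_{ib}^nv\|_\infty\le CB\exp(-cnB^{-A})\|v\|_\alpha\qquad(|b|\ge b_0).$$
In both cases of Theorem B, (NI) holds. There we may take $A=0$, using Proposition 7 for large $|b|$ and Proposition 3 for the remaining range.

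**Bounds for $Z_n$.** For $|b|\ge b_0$, Lemma 1 gives
$$|Z_n(ib)|\le CB\bigl(\gamma^m+K^me^{-cnB^{-A}}\bigr).$$
Let $m$ be the largest multiple of $N$ not exceeding $\varepsilon nB^{-A}$, with $\varepsilon$ small and fixed. If $m=0$, use (5) instead. We obtain
$$|Z_n(ib)|\le CB\exp(-cnB^{-A})\qquad(|b|\ge b_0).\tag{14}$$

Let $|b|\ge2b_0$ and $0<|a|<b_0$. Consider the half-disc of radius $b_0$, centred at $ib$, that contains $a+ib$ and has its diameter on the imaginary axis. Seen from $a+ib$, its circular arc has harmonic measure $\frac4\pi\arctan(|a|/b_0)\le C|a|$. The function $\log|Z_n|$ is subharmonic. Using (14) on the diameter and (5) on the arc, we get
$$|Z_n(a+ib)|\le CB\exp(-cnB^{-A}+Cn|a|).\tag{15}$$

**The zeta function.** For $a>0$, put $H(z)=\sum_nZ_n(z)/n$. This is the logarithm of the dynamical zeta function at $s_0+z$. By (5) and (15), the series converges locally uniformly and is $O(B^{A+1})$ in the region
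$$|b|\ge2b_0,\qquad-cB^{-A}\le a\le3,$$
if $c$ is small. By Lemma 2, $H(z)+\log(1-\lambda(z))$ extends holomorphically to $|z|<4b_0$.

Consequently, for a small $c_1\in(0,s_0/2)$, the function
$$\Xi(s)=-H'(s-s_0)=\sum_{\mathfrak o}\sum_{j\ge1}\ell(\mathfrak o)e^{-sj\ell(\mathfrak o)}$$
extends meromorphically to $\operatorname{Re}s\ge s_0-c_1B^{-A}$, where $b=\operatorname{Im}s$. Its only pole is at $s_0$, and it is simple with residue $1$. By Cauchy's estimate, $\Xi(s)=O(B^{2A+1})$ in this region when $\operatorname{Re}s\le s_0+1$ and $s$ is bounded away from $s_0$.

**Counting.** Let $\Psi(T)=\sum_{j\ell(\mathfrak o)\le T}\ell(\mathfrak o)$, the sum being over pairs $(\mathfrak o,j)$. Its Laplace transform is $\Xi(s)/s$. Fix a smooth probability density $\kappa$ supported in $[-1,1]$, and put $\hat\kappa(s)=\int\kappa(t)e^{-st}dt$. For $0<\varepsilon\le1$, Laplace inversion gives
$$\Psi_\varepsilon(T):=\int\Psi(T-\varepsilon t)\kappa(t)\,dt=\frac1{2\pi i}\int_{\operatorname{Re}s=s_0+1}\Xi(s)\hat\kappa(\varepsilon s)e^{sT}\frac{ds}s.$$
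The function $\hat\kappa$ decays faster than any power in vertical strips. Moving the contour to $\operatorname{Re}s=s_0-c_1B^{-A}$ therefore gives
$$e^{-s_0T}\Psi_\varepsilon(T)=\frac1{s_0}+O(\varepsilon)+O\left(\int_{\mathbb R}\frac{B^{2A}e^{-c_1TB^{-A}}}{(1+\varepsilon|b|)^{3A+2}}\,db\right).$$
Since $e^{-x}\le1/x$, the integral is $O(T^{-1}\varepsilon^{-3A-1})$. If $A=0$, it is $O(e^{-c_1T}/\varepsilon)$.

Take $\varepsilon=T^{-1/(3A+2)}$ for Theorem A, and $\varepsilon=e^{-c_1T/2}$ for Theorem B. Since $\Psi_\varepsilon(T-\varepsilon)\le\Psi(T)\le\Psi_\varepsilon(T+\varepsilon)$, in both cases
$$\Psi(T)=s_0^{-1}e^{s_0T}(1+O(\varepsilon)).$$

Put $\Theta(T)=\sum_{\ell(\mathfrak o)\le T}\ell(\mathfrak o)$. Lengths are bounded below by a positive constant, so
$$\Psi(T)-\Theta(T)=\sum_{j\ge2}\Theta(T/j)=O(Te^{s_0T/2}).$$
Partial summation gives
$$\pi_{f,\phi}(T)=\frac{\Theta(T)}T+\int_1^T\frac{\Theta(t)}{t^2}\,dt+O(1).$$
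The main term of $\Theta$ contributes $\operatorname{Li}(e^{s_0T})+O(1)$. The error terms contribute the errors stated in Theorems A and B. ∎

## 7. Proof of Theorem C

We construct a potential for which most long orbits stay in a thin set, on which the potential takes values in a lattice. This forces large jumps of the counting function.

**A periodic orbit.** The compact set $\mathcal C_*=\bigcup_{j<N}f^j\mathcal C$ is forward invariant and contained in $E$. So some cylinder avoids it. This cylinder contains subcylinders of both colours, and hence contains a periodic point by Brouwer's theorem. The orbit $\mathcal O$ of that point avoids $\mathcal C_*$.

Replace $N$ by a multiple so that $F$ fixes $\mathcal O$ pointwise, and take $\theta$ from Lemma 4. Every point of $\mathcal O$ now lies in the interior of a level-one cylinder. Choose $t_0>0$ such that, whenever $\varrho(x,\mathcal O)<t_0$, the points $x$ and $Fx$ lie in the interior of the same level-one cylinder. Put $g=\varrho(\cdot,\mathcal O)/t_0$. Note that $g\ge1$ on $\mathcal C$.

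**Quiet cylinders.** A level-$k$ cylinder $X$ is determined by its itinerary $(X_0,\dots,X_{k-1})$, where $X_j$ is the level-one cylinder containing $F^jX$. Call $X$ *quiet* if $X_j\ne X_{j+1}$ for at most $\eta k$ indices $j$. Fix $\eta>0$ so small that the number of quiet cylinders is at most
$$\sum_{i\le\eta k}\binom ki(2D^N)^{i+1}\le C\theta^{-k/2}.$$
Let $Q_k$ be their union. If $x\in X$ and $X_j\ne X_{j+1}$, then $g(F^jx)\ge1$. Therefore
$$x\notin Q_k\ \Longrightarrow\ \#\{0\le j<k:g(F^jx)\ge1\}\ge\eta k.\tag{16}$$

Let $r_k$ be the power of $2$ in $(\theta^k/2,\theta^k]$. Level-$k$ cylinders have diameter $O(\theta^k)$. So the closed dyadic intervals of length $r_k$ that meet $g(Q_k)$ have total length $O(\theta^{k/2})$.

**The potential.** Start with $I_0=[0,1]$ and $k_0=0$. Suppose $I_{i-1}$ is a union of closed dyadic intervals of length $r_{k_{i-1}}$. Choose $k_i>k_{i-1}$ so large that the dyadic intervals of length $r_{k_i}$ meeting $g(Q_{k_i})$ have total length at most $2^{-i}r_{k_{i-1}}$.

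From each interval of $I_{i-1}$, discard exactly the proportion $2^{-i}$ of its dyadic subintervals of length $r_{k_i}$, including all those meeting $g(Q_{k_i})$. Let $I_i$ be the union of the remaining closed intervals. Their number $q_i$ is at most $2\theta^{-k_i}$.

The set $I=\bigcap_iI_i$ has Lebesgue measure $|I|=\prod_{i\ge1}(1-2^{-i})>0$. Each interval of $I_i$ carries exactly $1/q_i$ of this measure. Define
$$\psi(x)=\frac{|I\cap[0,g(x)]|}{|I|}.$$
Then $\psi$ is nonnegative and $\varrho$-Lipschitz. It vanishes on $\mathcal O$ and equals $1$ where $g\ge1$. Since $g(Q_{k_i})\cap I_i=\emptyset$,
$$\psi(Q_{k_i})\subset q_i^{-1}\mathbb Z.\tag{17}$$

Choose $t>0$ with $D^Ne^{-t\eta}\le\theta^{6/\delta}$. The invariant measure on $\mathcal O$ shows that $P(f,-t\psi)\ge0$. If equality held, this measure would be the equilibrium state, which has full support by (2). Hence $P(f,-t\psi)>0$. Choose a positive integer $J$ with $t/J<P(f,-t\psi)$, and set
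$$\phi=\psi+1/J.$$
Then $P(f,-t\phi)>0$, so $s_0>t$. The average of $\phi$ on $\mathcal O$ is $1/J$, whereas $\int\phi\,d\mu>1/J$. So $\phi$ is not cohomologous to a constant.

**Large jumps.** For large $i$, put $k=k_i$, $m=kN$ and $T=\theta^{-2k/\delta}$. Then
$$q_i\le2T^{\delta/2},\qquad D^me^{-s_0\eta k}\le T^{-3}.$$
Call a periodic orbit *exceptional* if it is not contained in $Q_k$.

Let $n\ge m$, and let $x\notin Q_k$ be a fixed point of $f^n$ lying in an $n$-tile $X$. By (16), $S_m\phi(x)\ge\eta k$. So (2) gives
$$e^{-s_0S_n\phi(x)}\le Ce^{-s_0\eta k}\mu(f^mX).$$
Each $n$-tile contains at most one fixed point of $f^n$, and each $(n-m)$-tile is the image of $D^m$ $n$-tiles. Hence
$$\sum_{f^nx=x,\ x\notin Q_k}e^{-s_0S_n\phi(x)}\le CT^{-3}.$$
An orbit of length at most $T$ has period at most $JT$. There are $O(D^m)$ orbits of period less than $m$, and $D^m$ is a fixed power of $T$. So there are $O(e^{s_0T}T^{-2})$ exceptional orbits of length at most $T$.

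By Theorem A, at least $ce^{s_0T}/T$ orbits have length in $(T-1,T]$. For large $i$, at least half of them are not exceptional. By (17), their lengths lie in $(Jq_i)^{-1}\mathbb Z$, which has only $Jq_i$ points in $(T-1,T]$. Thus $\pi_{f,\phi}$ has a jump in this interval of size at least
$$c\,\frac{e^{s_0T}}T\,T^{-\delta/2}.$$
Since $\operatorname{Li}$ is continuous, the relative error is at least $cT^{-\delta/2}$ on one side of the jump. Letting $i\to\infty$ proves Theorem C. ∎
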